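# Reconstructing polytopes with more than two nonsimple vertices from their graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doolittle proved that a $d$-polytope with at most two nonsimple vertices is determined by its graph. We show that one of the two vertices can be replaced by a whole face: two $d$-polytopes with the same graph have the same faces if, in each, the nonsimple vertices other than a given one lie in a face of dimension at most $d-4$. Their number is unrestricted, and $d-4$ is best possible for every $d\ge4$. We also give conditions on the graph alone under which a polytope with up to $d-2$ nonsimple vertices is determined among all $d$-polytopes.

## 1. Introduction

A vertex of a $d$-polytope is *simple* if it has degree $d$. A $d$-polytope $P$ is *determined by its graph* if, for every $d$-polytope $Q$, every isomorphism between their graphs extends to an isomorphism of face lattices. This always holds for $d\le3$ [10], so we assume $d\ge4$.

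### Previous results

Blind and Mani [3] and Kalai [8] proved that simple polytopes are determined by their graphs. Doolittle [5] extended this to polytopes with at most two nonsimple vertices. He gave a counterexample in dimension 4 with three nonsimple vertices forming a triangle, and asked whether there is one in which they do not form a triangle.

To my knowledge, the best subsequent results are the following; see also the survey [2].

* Doolittle, Nevo, Pineda-Villavicencio, Ugon and Yost [6], whose paper also contains the two-vertex theorem, showed that a $d$-polytope with at most $d-2$ nonsimple vertices is determined by its **2-skeleton**. With $d-1$ nonsimple vertices, even the $(d-3)$-skeleton may not suffice.
* Pineda-Villavicencio, Ugon and Yost [9] showed that a $d$-polytope with $k\le d-2$ nonsimple vertices is determined by its graph if it has at most $2(d-k)+3$ simple vertices. They proved the same conclusion when $\sum_v(\deg v-d)\le d-1$. They conjectured that $k\le d-2$ alone suffices.

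### New results

We identify faces with their vertex sets. If two polytopes have isomorphic graphs, we identify their vertex sets along any given isomorphism.

**Theorem A.** *Let $P$ and $Q$ be $d$-polytopes with the same graph, and let $N$ be the set of nonsimple vertices. Then $P$ and $Q$ have the same faces provided that one of the following conditions holds in both. In (b) and (d), $x$ is a fixed vertex of $N$.*

* *(a) $N$ lies in a face of dimension at most $d-2$.*
* *(b) $N\setminus\{x\}$ lies in a face of dimension at most $d-4$.*
* *(c) $|N|\le d-2$, and $N$ lies in a facet.*
* *(d) $|N|\le d-2$, and $N\setminus\{x\}$ lies in a face of dimension at most $d-2$.*

The face in question is not given, and is not assumed to be the same in $P$ and $Q$. Parts (a) and (b) put no bound on $|N|$. If $1\le|N|\le2$, condition (b) is automatic, so Theorem A contains Doolittle's theorem.

Theorem A is a reconstruction theorem within a class, in the sense discussed in [4]. The next three results assume nothing about $Q$ beyond its dimension.

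**Theorem B.** *Let $P$ be a $d$-polytope with $k$ nonsimple vertices, where $1\le k\le d-2$. Suppose there is a nonempty connected set $T$ of at most $d-k+1$ simple vertices such that all but at most one of the nonsimple vertices have a neighbour in $T$. Then $P$ is determined by its graph.*

**Corollary C.** *A $d$-polytope with $k$ nonsimple vertices, where $1\le k\le d-2$, is determined by its graph if its number of simple vertices is at most*
$$\frac{(d-k+1)^2}{3+2\ln k}.$$

For $k\le d/2$, for example, this raises the linear bound of [9] to order at least $d^2/\log d$.

**Theorem D.** *Let $P$ be a $d$-polytope with exactly three nonsimple vertices, two of which are at distance less than $d$ in the graph. If $d=4$, assume also that the three do not form a triangle. Then $P$ is determined by its graph.*

### Sharpness and limitations

For every $d\ge4$, [6, §2] constructs nonisomorphic $d$-polytopes $Q^1_d$ and $Q^2_d$ with the same $(d-3)$-skeleton and $|N|=d-1$. In $Q_d^1$, the set $N$ is a simplex of dimension $d-2$ shared by two simplex facets. In $Q_d^2$, these two facets are merged into one bipyramid.

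In both polytopes, therefore, $N$ lies in a facet, $N\setminus\{x\}$ is a $(d-3)$-face, and some simple vertex is adjacent to all of $N$. So the dimension bounds in (a) and (b) cannot be raised. Neither can the bound $d-2$ on the number of nonsimple vertices in (c), (d) and Theorem B.

We do not prove the full conjecture of [9]. For three nonsimple vertices, the case left open, both for that conjecture and for Doolittle's question, is the one where all three pairwise distances are at least $d$.

### Method

The proof builds on Kalai's idea of counting faces by their last vertices in an ordering [8], and on the projective orderings used in [5, 6]. Those papers control the nonsimple vertices by placing them at the two ends of the ordering.

We first count facets only. This lets us put an entire facet at one end, however many nonsimple vertices it contains, and it produces a facet common to $P$ and $Q$. That facet supplies vertex sets which are cut off by hyperplanes in both polytopes. We then compare 2-faces inside those sets.

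## 2. Preliminaries

In Sections 2–5, $P$ and $Q$ are $d$-polytopes with the same graph on the vertex set $V$, and $N\subseteq V$ is **any set containing all nonsimple vertices**. Every statement also holds with $P$ and $Q$ interchanged.

We count $\emptyset$ and $V$ as faces. A face is *common* if it is a face of both polytopes, of the same dimension. Thus $\emptyset$, the vertices and the edges are common. A face of $P$ and a face of $Q$ *agree at $v$* if both contain $v$ and they have the same edges at $v$.

We use the following standard facts; see [11].

* **(F1)** At a simple vertex $v$, every set of $j$ edges is the set of edges at $v$ of a unique face, and this face has dimension $j$. The correspondence preserves inclusion.
* **(F2)** A polytope lies in the cone spanned by its edges at any vertex. Hence, for any affine function, every vertex has a strictly increasing path to the face on which the function is maximal.
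* **(F3)** If $K\ne J$ is a face of a polytope $J$, then the vertex set $J\setminus K$ is nonempty and connected, and every vertex of $K$ has a neighbour in it. This follows from (F2).
* **(F4)** The graph of a $j$-polytope is $j$-connected (Balinski [1]).
* **(F5)** The graph of a 3-polytope is planar, and in every plane drawing the regions are bounded exactly by its 2-faces (Whitney [10]).

The first lemma is a form of Kaibel's propagation argument [7].

**Lemma 1.** *Let $uv$ be an edge with simple ends. Let $K$ and $K'$ be faces of $P$ and $Q$ that contain $uv$ and agree at $u$. Then they agree at $v$ in each of the following cases:*

* *(i) all 2-faces of $K$ containing $uv$ are common;*
* *(ii) all but at most one of the 2-faces of $P$ containing $uv$ are common.*

*Proof.* Let $v'\ne u$ be a neighbour of $v$. Let $R$ be the 2-face of $P$ through $u,v,v'$, and let $u'$ be the other neighbour of $u$ in $R$. If $R$ is common, (F1) gives
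$$v'\in K\iff R\subseteq K\iff u'\in K\iff u'\in K'\iff R\subseteq K'\iff v'\in K'.$$
Consider the sets of edges of $K$ and of $K'$ at $v$. In case (i) the first is contained in the second. In case (ii) their symmetric difference has at most one element. They have the same size $\dim K=\dim K'$, so in both cases they are equal. ∎

A set $S\subseteq V$ is a *cap* of $P$ if some affine function is positive on $S$ and negative on $V\setminus S$. Let $P[S]$ be the complex of faces of $P$ contained in $S$.

A *sweep* of $P$ is an ordering of $V$ by increasing values of a function $g/h$ that is injective on $V$, where $g,h$ are affine and $h>0$ on $P$. The reverse of a sweep is a sweep.

**Lemma 2.**

* *(i) If $A$ and $F$ are faces of $P$, then $(V\setminus F)\cup A$ is a cap.*
* *(ii) If a face $A$ is contained in a cap $S$, then some sweep has both $A$ and $S$ as initial segments.*
* *(iii) If $S$ is a nonempty cap, then $P[S]$ is contractible.*

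*Proof.* Choose affine functions $a,f\ge0$ on $P$ that vanish exactly on $A$ and $F$, respectively. In (ii) and (iii), let $\ell$ be an affine function defining $S$.

(i) Use $f-\varepsilon a+\varepsilon^2$ for small $\varepsilon>0$.

(ii) For large $t>0$, the function $h=\ell+ta$ is positive on $P$. The quotient $a/h$ is $0$ on $A$, lies in $(0,1/t)$ on $S\setminus A$, and exceeds $1/t$ on $V\setminus S$. Perturb the numerator slightly to make the quotient injective on $V$.

(iii) Start with the convex set $P\cap\{\ell>0\}$. Treat the faces $K$ that have vertices of both signs, in order of decreasing dimension. Choose a point $o$ in the relative interior of $K$ with $\ell(o)<0$. Radial projection from $o$ deformation retracts $K\cap\{\ell>0\}$ onto $\partial K\cap\{\ell>0\}$. After all these retractions, $P[S]$ remains. ∎

Fix a sweep of $P$. If $K'$ is a face of $Q$ whose last vertex $v$ is simple, let $\tau(K')$ be the face of $P$ that agrees with $K'$ at $v$.

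**Lemma 3.** *The map $\tau$ is injective and preserves dimensions and last vertices. It sends non-common faces to non-common faces.*

*Proof.* Dimensions are preserved by (F1). Let $g/h$ define the sweep, and put $c=g(v)/h(v)$. The affine function $g-ch$ vanishes at $v$ and is negative at all neighbours of $v$ in $\tau(K')$. By (F2), $v$ is the last vertex of $\tau(K')$.

Thus $\tau(K')$ determines $v$ and the edges of $K'$ at $v$, and hence determines $K'$. If $\tau(K')$ is common, then (F1) in $Q$ gives $K'=\tau(K')$, so $K'$ is common. ∎

## 3. Finding a common facet

Call a facet $J$ *cohesive* if $J\setminus N$ is nonempty and connected, and every vertex of $J\cap N$ has a neighbour in $J\setminus N$. We also consider the following condition.

> **(U)** No facet of either polytope is a proper subset of a facet of the other.

**Lemma 4.**

* *(i) If $N$ lies in a face of $P$ of dimension at most $d-2$, or if $\dim\operatorname{aff}N\le d-3$ in $P$, then all facets of $P$ are cohesive.*
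* *(ii) Let $J$ be a cohesive facet of $P$, and let $J'\subseteq J$ be a facet of $Q$ with $J'\not\subseteq N$. Then $J'=J$.*

*In particular, (U) holds if all facets of $P$ and $Q$ are cohesive.*

*Proof.* (i) Let $J$ be a facet. If $N$ lies in a face $K$ with $\dim K\le d-2$, apply (F3) to the face $J\cap K$ of $J$.

Now suppose $\dim\operatorname{aff}N\le d-3$. A vertex of $J$ and its neighbours in $J$ span $\operatorname{aff}J$, so they do not all lie in $N$. It remains to prove connectivity, for which we use Balinski's argument.

Let $u,w\in J\setminus N$. Choose a nonconstant affine function $\ell$ on $\operatorname{aff}J$ that vanishes on $(J\cap N)\cup\{u\}$. Choose its sign so that $\ell(w)\ge0$ and $\max_J\ell>0$. Strictly increasing paths lead from $u$ and $w$ to the face where $\ell$ is maximal. These paths and that face avoid $N$, so $u$ and $w$ are connected in $J\setminus N$.

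(ii) A vertex of $J'\setminus N$ has exactly $d-1$ neighbours in each of $J'$ and $J$. So all its neighbours in $J$ belong to $J'$. Cohesiveness gives $J\subseteq J'$. ∎

**Lemma 5.** *Let $X\subseteq N$ with $|X|\le1$, and let $F$ be a facet of $P$ containing $N\setminus X$. There is an injection from the non-common facets of $Q$ that avoid $X$ and are not contained in $F$ to the non-common facets of $P$ that avoid $X$ and differ from $F$.*

*Proof.* By Lemma 2, some sweep of $P$ has $X$ and $(V\setminus F)\cup X$ as initial segments. Reverse it, so that $F\setminus X$ comes first and $X$ comes last.

Let $J'$ be a facet of $Q$ as in the statement. Its last vertex $v$ lies outside $F\cup X$, and so is simple. The facet $\tau(J')$ also has last vertex $v$, so it avoids $X$ and differs from $F$. Now apply Lemma 3. ∎

**Proposition 6.** *Assume (U), and let $X\subseteq N$ with $|X|\le1$. If $N\setminus X$ lies in a facet $F$ of $P$ and in a facet $F'$ of $Q$, then it lies in a common facet.*

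*Proof.* If both $F$ and $F'$ meet $X$, then both contain $N$, and we replace $X$ by $\emptyset$. So by symmetry we may assume $F\cap X=\emptyset$.

Let $p$ and $q$ be the numbers of non-common facets of $P$ and $Q$ that avoid $X$. By (U), no non-common facet is contained in a facet of the other polytope. Lemma 5 applied to $F'$ therefore gives $p\le q$. If $F$ were non-common, Lemma 5 applied to $F$ would give $q\le p-1$. Hence $F$ is common. ∎

## 4. Comparing 2-faces

For $S\subseteq V$, let $\mathcal P(S)$ and $\mathcal Q(S)$ be the families of non-common 2-faces of $P$ and $Q$ contained in $S$.

**Lemma 7.** *Let $S$ be a cap of $P$, and let $A\subseteq S$ be a face of $P$ of dimension at most 2. Then*
$$\big|\{R'\in\mathcal Q(S):R'\cap N\subseteq A\}\big|\le\big|\mathcal P(S)\setminus\{A\}\big|.$$

*Proof.* Take a sweep of $P$ in which $A$ and $S$ are initial. Let $R'$ belong to the family on the left. It is not contained in $A$: since $R'$ induces a cycle, that would force $R'=A$, making $R'$ common.

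So the last vertex of $R'$ lies in $S\setminus A$, and hence outside $N$. By Lemma 3, $\tau$ injects the family on the left into $\mathcal P(S)\setminus\{A\}$. ∎

Counting will leave one possible exception, which the next lemma removes.

**Lemma 8.** *Let $S$ be a cap of both polytopes with $|S\cap N|\le2$. It is impossible that $\mathcal Q(S)=\emptyset$ and $\mathcal P(S)=\{R\}$ with $S\cap N\subseteq R$.*

*Proof.* Suppose this occurs. We use cellular chains modulo 2. The complexes $P[S]$ and $Q[S]$ have the same graph, and both are contractible by Lemma 2(iii).

The cycle $\partial R$ therefore bounds a 2-chain $c$ in $Q[S]$. All faces of $c$ are common, so $R+c$ is a 2-cycle of $P[S]$ in which $R$ occurs. This 2-cycle is a boundary. Hence $R$ lies in a 3-face $W\subseteq S$ of $P$.

By (F3), $W\setminus R$ is nonempty and connected, and every vertex of $R$ has a neighbour in it. Moreover, $W\setminus R$ avoids $N$. Let $W'$ be the 3-face of $Q$ that agrees with $W$ at some vertex of $W\setminus R$.

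All 2-faces of $W$ other than $R$ are common. Applying Lemma 1(i) along edges not contained in $R$, we find that $W$ and $W'$ agree at every vertex of $W\setminus N$. In particular, $W\subseteq W'$.

If $W\ne W'$, the set $W\cap N$ would separate $W\setminus N$ from $W'\setminus W$ in the graph of $W'$. Since $|W\cap N|\le2$, this contradicts (F4). So $W=W'$. Then (F5) shows that $R$ is common, a contradiction. ∎

**Proposition 9.** *Let $F$ be a common facet such that $X=N\setminus F$ has at most one element. Then every 2-face of $P$ or $Q$ that avoids $X$ and is not contained in $F$ is common.*

*Proof.* A 2-face not contained in $F$ meets $F$ in a set $B$ that is empty, a vertex or an edge. It therefore lies in
$$S_B=(V\setminus F)\cup B.$$
Since $F$ and $B$ are common, Lemma 2(i) shows that $S_B$ is a cap of both polytopes. So Lemma 7 applies in both directions. Also,
$$S_B\cap N\subseteq B\cup X.$$
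Write $\mathcal P_B=\mathcal P(S_B)$ and $\mathcal Q_B=\mathcal Q(S_B)$. By a *member* we mean a member of either family.

**Step 1. Both families are empty when $B=\emptyset$.**

Lemma 7 with $A=X$, in both directions, gives $|\mathcal P_\emptyset|=|\mathcal Q_\emptyset|$. If some member contained $X$, taking it as $A$ would give a strict inequality. So no member contains $X$, which settles the case $X=\emptyset$.

If $|X|=1$, it follows that no member meets $N$. Taking any member as $A$ would then again give a strict inequality.

**Step 2. Suppose every member contains $B$, and each family has at most one member meeting $X$. Then there is at most one member in total, and no member avoids $X$.**

Let $p$ and $q$ count the members of $\mathcal P_B$ and $\mathcal Q_B$ that avoid $X$. Let $\alpha,\beta\in\{0,1\}$ count those that meet $X$. Lemma 7 gives the following.

* If $\alpha=1$, take $A$ to be the member of $\mathcal P_B$ meeting $X$. It contains $B\cup X$, so $q+\beta\le p$.
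* If $\alpha=0$, taking $A=B$ gives $q\le p$. If in addition $p>0$, taking $A\in\mathcal P_B$ gives $q\le p-1$.

Thus $q\le p$ in all cases, and by symmetry $p=q$. The first inequality now excludes $\alpha=\beta=1$. By symmetry we may assume $\alpha=0$. The last inequality then forces $p=q=0$.

**Step 3. Both families are empty when $B=\{b\}$.**

By Step 1, every member contains $b$. If $X=\emptyset$, Step 2 finishes the argument. So let $X=\{x\}$.

Suppose $b$ and $x$ are adjacent. Lemma 7 with $A=\{b,x\}$ gives $|\mathcal P_B|=|\mathcal Q_B|$. A member containing $x$ would contain $S_B\cap N$, and taking it as $A$ would give a strict inequality. So no member meets $X$, and Step 2 shows that there are no members.

Suppose $b$ and $x$ are not adjacent. Then each polytope has at most one 2-face containing both. By Step 2 there is at most one member in total, and such a member contains $b$ and $x$. Lemma 8 excludes it.

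**Step 4. No member avoids $X$ when $B$ is an edge.**

By Step 3, every member contains both ends of $B$. Two distinct 2-faces of a polytope share at most two vertices, so each family has at most one member meeting $X$. Step 2 applies. ∎

## 5. The general reconstruction theorem

**Proposition 10.** *Let $F$ be a common facet.*

* *(i) If $N\subseteq F$, then $P$ and $Q$ have the same faces.*
* *(ii) Suppose that $N\setminus F=\{x\}$, that (U) holds, and that $P$ and $Q$ have the same faces inside $F$. Then every cohesive facet of $P$ or $Q$ is common.*

*Proof.* (i) Let $J\ne F$ be a facet of $P$. Choose $v\in J\setminus F$, and let $J'$ be the facet of $Q$ that agrees with $J$ at $v$.

By Proposition 9, all 2-faces not contained in $F$ are common. By (F3) and Lemma 1, the facets $J$ and $J'$ agree throughout $J\setminus F$. Every vertex of $J\cap F$ has a neighbour there, so $J\subseteq J'$. The symmetric argument gives $J'\subseteq J$.

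Thus all facets of $P$, and likewise of $Q$, are common. Every proper face is an intersection of facets, so the claim follows.

(ii) By Proposition 9 and the hypothesis on $F$, every 2-face avoiding $x$ is common. An edge with both ends outside $N$ lies in at most one 2-face containing $x$. Hence Lemma 1(ii) applies to every such edge.

Let $J$ be a cohesive facet of $P$, and let $J'$ be the facet of $Q$ that agrees with it at some vertex of $J\setminus N$. They then agree throughout $J\setminus N$, so $J\subseteq J'$. By (U), $J=J'$. ∎

**Theorem 11.** *Let $P$ and $Q$ be $d$-polytopes with the same graph, where $d\ge3$, and let $N$ contain all nonsimple vertices. Let $x_1,\dots,x_r\in N$ be distinct, where $r\ge0$, and put $N_i=N\setminus\{x_1,\dots,x_i\}$. Suppose that in each of $P$ and $Q$:*

1. *$\dim\operatorname{aff}N\le d-3$;*
2. *$N_i$ lies in a face of dimension at most $d-i$, for $1\le i<r$;*
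3. *$N_r$ lies in a face of dimension at most $d-r-1$.*

*Then $P$ and $Q$ have the same faces.*

*Proof.* We use induction on $d$. The case $d=3$ is (F5), so let $d\ge4$. By Lemma 4, all facets are cohesive and (U) holds.

If $r=0$, then $N$ lies in a facet of each polytope. Propositions 6 and 10(i) give the result.

If $r\ge1$, then $N_1$ lies in a facet of each polytope. By Proposition 6, it lies in a common facet $F$. If $x_1\in F$, Proposition 10(i) applies. So assume $x_1\notin F$.

The two realizations of $F$ are $(d-1)$-polytopes with the same graph. Their nonsimple vertices lie in $N\cap F=N_1$. Since $x_1\notin\operatorname{aff}F$, we have $\dim\operatorname{aff}N_1\le d-4$ in both.

Intersecting the faces in conditions 2 and 3 with $F$ gives those conditions for $F$, with the set $N_1$ and the sequence $x_2,\dots,x_r$. Indeed,
$$d-i=(d-1)-(i-1),\qquad d-r-1=(d-1)-(r-1)-1.$$
By induction, $P$ and $Q$ have the same faces inside $F$. Proposition 10(ii) now shows that all facets are common. ∎

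**Proof of Theorem A.** For (a), Lemma 4 gives (U). Proposition 6 gives a common facet containing $N$, and Proposition 10(i) applies.

In each of (b), (c) and (d) we have $\dim\operatorname{aff}N\le d-3$. Part (c) is Theorem 11 with $r=0$. Parts (b) and (d) are Theorem 11 with $r=1$ and $x_1=x$. ∎

## 6. Conditions on the graph alone

From now on, $N$ is exactly the set of nonsimple vertices. We use the following consequence of (F1).

> **(∗)** If a face $K$ contains a simple vertex adjacent to $w$, then $K\cup\{w\}$ lies in a face of dimension at most $\dim K+1$.

**Proof of Theorem B.** Write $N=\{x_1,\dots,x_k\}$, where $x_2,\dots,x_k$ have neighbours in $T$. Consider any $d$-polytope with the given graph.

Since $T$ is connected, repeated use of (∗) places it in a face of dimension at most $|T|-1$. For $1\le i<k$, a further $k-i$ applications place $T\cup N_i$ in a face of dimension at most
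$$|T|-1+k-i\le d-i.$$
Also $N_k=\emptyset$, and $\dim\operatorname{aff}N\le k-1\le d-3$. So every $d$-polytope with this graph satisfies the hypotheses of Theorem 11, with $r=k$ and the same sequence $x_1,\dots,x_k$. ∎

**Proof of Corollary C.** We construct $T$ by standard arguments for dominating sets. Let $s$ be the number of simple vertices, and put $m=d-k+1$ and $\rho=s/m$.

The subgraph $G_0$ induced by the simple vertices is connected by (F4). Every closed neighbourhood in $G_0$ has at least $m$ vertices. Every nonsimple vertex has at least $m$ neighbours in $G_0$.

Start with $T_0=\{v_1\}$ for any simple vertex $v_1$. As long as some vertex of $G_0$ has distance at least 3 in $G_0$ from $\{v_1,\dots,v_j\}$, choose $v_{j+1}$ at distance exactly 3. Add it to $T_0$, together with the two interior vertices of a shortest connecting path.

The closed neighbourhoods of the $v_i$ in $G_0$ are disjoint, so at most $\rho$ of these vertices are chosen. At the end, $T_0$ is connected, $|T_0|\le3\rho-2$, and every vertex of $G_0$ is within distance 2 of $T_0$.

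Now choose $t=\lceil\rho\ln k\rceil$ simple vertices independently and uniformly at random. The expected number of nonsimple vertices adjacent to none of them is at most
$$k(1-1/\rho)^t\le ke^{-t/\rho}\le1.$$
Fix a choice for which this number is at most one. Add the chosen vertices to $T_0$, each with at most one connecting vertex of $G_0$. The resulting connected set $T$ satisfies
$$|T|\le3\rho-2+2t\le\rho(3+2\ln k)\le m.$$
Theorem B applies. ∎

## 7. Three nonsimple vertices

**Proof of Theorem D.** Let $Q$ be any $d$-polytope with the same graph as $P$. Write $N=\{x,y,z\}$, where $y,z$ are a closest pair. A shortest path from $y$ to $z$ has at most $d-1$ edges, and its interior vertices are simple. By (∗), $\{y,z\}$ lies in a facet of each polytope.

If $d\ge5$, apply Theorem 11 with $r=2$, $x_1=x$ and $x_2=y$.

Now let $d=4$, so that $N$ is not a triangle. Every facet contains a simple vertex. By (F4), every facet not containing $N$ is cohesive.

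*We first prove (U).* Suppose $J'\subsetneq J$, where $J'$ is a facet of $Q$ and $J$ is a facet of $P$. Then neither is common. Every simple vertex of $J'$ has the same neighbours in $J'$ as in $J$, so $J'\cap N$ separates the graph of $J$.

By (F4), $N\subseteq J'$, and every component of $J\setminus N$ is adjacent to all three vertices of $N$. A planar graph has no $K_{3,3}$ minor, so there are exactly two components $C_1,C_2$. We may write $J'=C_1\cup N$.

By the same reasoning, the only other facet of $Q$ that could be contained in $J$ is $C_2\cup N$. Its intersection with $J'$ would make $N$ a face, and hence a triangle. So $J'$ is the only facet of $Q$ contained in $J$.

In a plane drawing of $J$, the connected set $C_2$ lies in a single region of the subgraph $J'$. All of $N$ lies on the boundary of that region. By (F5), $N$ lies in a 2-face of $Q$. Lemma 4 then shows that $J'$ is cohesive and contains no facet of $P$.

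Let $p$ and $q$ be the numbers of non-common facets of $P$ and $Q$. Apply Lemma 5 with $X=\emptyset$. For the facet $J$ it gives $q-1\le p-1$, and for the facet $J'$ it gives $p\le q-1$. This contradiction, together with its symmetric version, proves (U).

*We now finish the proof.* By Proposition 6, there is a common facet $F\supseteq\{y,z\}$. If $x\in F$, Proposition 10(i) applies. Otherwise, $P$ and $Q$ have the same faces inside $F$ by (F5). Proposition 10(ii) then shows that all cohesive facets are common.

If two facets of one polytope contain $N$, then $N$ lies in a face of dimension at most 2, and all facets of that polytope are cohesive by Lemma 4. So each polytope has at most one non-common facet, and such a facet contains $N$.

Suppose $J$ is a non-common facet of $P$. For each $v\in J\setminus N$, the facet of $Q$ that agrees with $J$ at $v$ is non-common, by (F1). It is therefore the unique non-common facet $J'$ of $Q$. Since $N\subseteq J'$, we get $J\subsetneq J'$, contradicting (U). By symmetry, all facets of both polytopes are common. ∎
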